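\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\A{{\cal A}}
\def\L{{\cal L}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\cL{{\check{\cal L}^*}}
\def\cK{{\check{\cal K}^*}}
\def\ad{{\mathrm{ad}\,}}
\def\CD{{\mathrm{CDYB}}}
\def\cyc{\sum_{\mathrm{cycl.}}}

\begin{document}

\begin{titlepage}
\vspace*{0.5cm}
\begin{center}
{\large\bf On the Dirac reduction of dynamical $r$-matrices:\\[4pt]
a proof from a single identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2.2cm}

\begin{abstract}
Feh\'er, G\'abor and Pusztai proved that Dirac reduction from a Lie algebra $\L$
to a subalgebra $\K$ preserves the classical dynamical Yang-Baxter expression of
every equivariant map $r$. We observe that this expression, evaluated on three
covectors, is unchanged by a shift depending on three arbitrary elements of $\L$.
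The identity involves no subalgebra, and it is checked by sorting its terms by
degree. One choice of the shift gives the reduction theorem. The rational
$r$-matrix of the splitting, which earlier proofs had to treat first by a separate
calculation, is the case $r=0$. We also give a short and self-contained proof of
the dynamical Yang-Baxter equation for the trigonometric $r$-matrices that the same
authors associated with self-dual and affine Lie algebras.
\end{abstract}
\end{titlepage}

\section{Introduction}

The classical dynamical Yang-Baxter equation (CDYBE) comes from conformal field
theory and was given its general form by Etingof and Varchenko \cite{EV}. Its data
are a finite dimensional real or complex Lie algebra $\A$, a subalgebra $\L$, and a
smooth or holomorphic map $r:\cL\to\A\otimes\A$ on an open set $\cL\subset\L^*$.
With a basis $\{L_a\}$ of $\L$, coordinates $\lambda_a=\lambda(L_a)$ and summation
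over repeated indices, put\footnote{In \cite{FGP} this expression is abbreviated as a
cyclic sum. When $r$ is not antisymmetric the abbreviation stands for (\ref{1.1});
compare eq.~(2.8) of \cite{FGP} and eq.~(2.32) of \cite{FP}.}
\begin{align}
\CD_\L(r):={}&[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\nonumber\\
&+L_a^1\frac{\partial r_{23}}{\partial\lambda_a}
-L_a^2\frac{\partial r_{13}}{\partial\lambda_a}
+L_a^3\frac{\partial r_{12}}{\partial\lambda_a}.
\label{1.1}
\end{align}
The CDYBE is the equation $\CD_\L(r)=0$. A solution is called a dynamical $r$-matrix
if it is $\L$-equivariant and its symmetric part is an $\A$-invariant constant.

Feh\'er, G\'abor and Pusztai \cite{FGP} found that Dirac reduction of the associated
Poisson-Lie groupoid replaces $r$ by a map $r^*=r+\D$ on an open subset of $\K^*$,
for suitable subalgebras $\K\subset\L$. Their main theorem says that
$\CD_\K(\D)=0$ and $\CD_\K(r^*)=\CD_\L(r)$. For a Cartan subalgebra $\K$ this goes
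back to Theorem 3.14 of \cite{EV}, whose wider validity was noted in the appendix of
\cite{ES}. Xu \cite{Xu} obtained the first equality independently from symplectic
geometry, and Enriquez and Etingof \cite{EE} gave another algebraic proof of both.
The proofs in \cite{FGP,EE} have two stages. They establish $\CD_\K(\D)=0$ by a
calculation with the splitting of $\L$, and then use this result to compare $r^*$
with $r$.

Our aim is to show that the first stage, which is the longer one, can be dropped.
We prove an identity for $\CD_\L(r)$ that contains three free elements of $\L$ and
makes no reference to $\K$. A substitution in this identity yields both equalities.

Section 2 contains the identity, and Section 3 derives the reduction theorem from
it as Proposition 1. These two sections are our main result, and they use nothing
from the literature. Section 4 is independent of them. Its Proposition 2 covers the
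two remaining results of \cite{FGP}, on self-dual and affine Lie algebras.
In Section 5 we compare the arguments with the earlier ones.

\section{A shift identity for the CDYBE}

For $v\in\L^*$ let $\partial_v$ be the derivative in the direction $v$, and for
$\xi\in\A^*$ let $\partial_\xi$ be the derivative in the direction $\xi\vert_\L$.
We write the coadjoint action of $x\in\L$ as $(x\cdot\lambda)(y):=\lambda([y,x])$.
The equivariance of $r$ then means that
\begin{equation}
(\partial_{x\cdot\lambda}r)(\lambda)=[x\otimes1+1\otimes x,\,r(\lambda)]
\qquad\forall x\in\L,\ \lambda\in\cL.
\label{2.1}
\end{equation}

Fix $\xi_1,\xi_2,\xi_3\in\A^*$. Regarding $r$ as a bilinear form on $\A^*$, define
the $\A$-valued functions
\begin{equation}
a_{ij}:=r(\xi_i,\cdot\,)\quad\hbox{for } i<j,\qquad
a_{ij}:=-r(\,\cdot,\xi_i)\quad\hbox{for } i>j.
\label{2.2}
\end{equation}
The second index matters only if $r$ is not antisymmetric. Evaluating the six terms
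of (\ref{1.1}) on $\xi_1\otimes\xi_2\otimes\xi_3$ gives
\begin{equation}
\CD_\L(r)(\xi_1,\xi_2,\xi_3)
=\cyc\Big\{\xi_1([a_{21},a_{31}])+\xi_3(\partial_{\xi_1}a_{23})\Big\},
\label{2.3}
\end{equation}
where the sum is over the cyclic permutations of $1,2,3$. Evaluating (\ref{2.1}) on
two of the covectors gives
\begin{equation}
\xi_3(\partial_{x\cdot\lambda}a_{23})=\xi_2([a_{32},x])+\xi_3([x,a_{23}])
\label{2.4}
\end{equation}
and its cyclic permutations.

\medskip\noindent
{\bf Lemma.} {\em Let $r$ be $\L$-equivariant and let $\lambda\in\cL$. For arbitrary
$x_1,x_2,x_3\in\L$ put $v_i:=\xi_i\vert_\L-x_i\cdot\lambda$. Then, at the point
$\lambda$,
\begin{align}
&\CD_\L(r)(\xi_1,\xi_2,\xi_3)\nonumber\\
&\qquad=\cyc\Big\{\xi_1([a_{21}+x_2,\,a_{31}+x_3])+\xi_3(\partial_{v_1}a_{23})
-v_1([x_2,x_3])\Big\}.
\label{2.5}
\end{align}}

To prove this, view the right hand side as a cubic polynomial in $x_1,x_2,x_3$.
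Its constant term is (\ref{2.3}). Its terms of degree one, two and three are the
cyclic sums of
\begin{equation}
\begin{gathered}
\xi_2([a_{32},x_1])+\xi_3([x_1,a_{23}])-\xi_3(\partial_{x_1\cdot\lambda}a_{23}),\\
\xi_1([x_2,x_3])-\xi_1([x_2,x_3]),\\
\lambda([[x_2,x_3],x_1]).
\end{gathered}
\label{2.6}
\end{equation}
The first sum vanishes by (\ref{2.4}), the second trivially, and the third by the
Jacobi identity. \hfill$\square$

\section{Dirac reduction as a choice of the shift}

We adopt the two assumptions of \cite{FGP}. The first is that the subalgebra
$\K\subset\L$ has an invariant complement,
\begin{equation}
\L=\K\oplus\M,\qquad [\K,\M]\subset\M.
\label{3.1}
\end{equation}
We identify $\K^*$ with the annihilator of $\M$ in $\L^*$. For a basis
$\{M_\alpha\}$ of $\M$ and $\kappa\in\K^*$, set
$\C_{\alpha\beta}(\kappa):=-\kappa([M_\alpha,M_\beta])$. The second assumption is that
\begin{equation}
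\cK:=\{\kappa\in\cL\cap\K^*\mid \C(\kappa)\hbox{ is invertible}\}
\label{3.2}
\end{equation}
is nonempty. On this set let $\D^{\alpha\beta}$ be the antisymmetric matrix inverse
to $\C_{\alpha\beta}$, and define
\begin{equation}
\D(\kappa):=\D^{\alpha\beta}(\kappa)\,M_\alpha\otimes M_\beta,\qquad
r^*(\kappa):=r(\kappa)+\D(\kappa).
\label{3.3}
\end{equation}

\medskip\noindent
{\bf Proposition 1.} {\em Under these assumptions, every $\L$-equivariant map
$r:\cL\to\A\otimes\A$ satisfies
\begin{equation}
\CD_\K(r^*)=\CD_\L(r)\qquad\hbox{on }\ \cK.
\label{3.4}
\end{equation}
In particular, the case $r=0$ gives $\CD_\K(\D)=0$.}

\medskip
This is Proposition 1 of \cite{FGP}. We do not assume that $\CD_\L(r)$ is constant,
and we impose no condition on the symmetric part of $r$.

For the proof, apply the Lemma at $\kappa\in\cK$ with
\begin{equation}
x_i:=\D(\xi_i,\cdot\,)=\xi_i(M_\alpha)\,\D^{\alpha\beta}M_\beta .
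\label{3.5}
\end{equation}
The covector $x_i\cdot\kappa$ vanishes on $\K$ by (\ref{3.1}). It agrees with $\xi_i$
on $\M$, because
$(x_i\cdot\kappa)(M_\gamma)=\xi_i(M_\alpha)\D^{\alpha\beta}\C_{\beta\gamma}
=\xi_i(M_\gamma)$. Hence $v_i$ is the element $\xi_i\vert_\K$ of $\K^*$.
As $\C$ is linear in $\kappa$, the rule for differentiating an inverse matrix reads
$\partial_v\D=-\D\,\C(v)\,\D$, so that
\begin{equation}
(\partial_{v_1}\D)(\xi_2,\xi_3)=-v_1([x_2,x_3]).
\label{3.6}
\end{equation}
Passing from $r$ to $r^*$ replaces $a_{ij}$ by $a_{ij}+x_i$. The right hand side of
(\ref{2.5}) is therefore exactly the expression (\ref{2.3}) written for $r^*$ and the
pair $\K\subset\A$. This proves (\ref{3.4}). \hfill$\square$

\medskip
The other defining properties of a dynamical $r$-matrix pass to $r^*$ at once.
The symmetric part is unchanged, since $\D$ is antisymmetric. By (\ref{3.1}), the map
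$\C:\K^*\to\M^*\wedge\M^*$ is $\K$-equivariant, and hence so are $\D$ and $r^*$.
Thus $r\mapsto r^*$ sends dynamical $r$-matrices for $\L\subset\A$ to dynamical
$r$-matrices for $\K\subset\A$. The same holds for the modified CDYBE with any fixed
invariant right hand side.

\section{The $r$-matrices on self-dual and affine Lie algebras}

Now let $\A$ be a complex Lie algebra, possibly infinite dimensional, with a
nondegenerate invariant symmetric form $\langle\ ,\ \rangle$. Let $\K$ be a finite
dimensional subalgebra on which the form is nondegenerate, so that
$\A=\K\oplus\K^\perp$. We suppose that $\K^\perp$ is a sum of finite dimensional
$\K$-invariant subspaces. Put
\begin{equation}
F(z):=\frac12\coth\frac z2,\qquad f(z):=F(z)-\frac1z,
\label{4.1}
\end{equation}
and, for $\kappa\in\K$,
\begin{equation}
R(\kappa):=f(\ad\kappa)\ \hbox{ on }\K,\qquad
R(\kappa):=F(\ad\kappa)\ \hbox{ on }\K^\perp.
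\label{4.2}
\end{equation}
We require that the eigenvalues of $\ad\kappa$ on $\K$ avoid the poles of $f$, and
that those on $\K^\perp$ avoid the poles of $F$. On each finite dimensional invariant
subspace, $R$ is then defined near $\kappa$ by Cauchy's formula. It is equivariant by
construction, and antisymmetric because $f$ and $F$ are odd. We write $X_\K$ for the
$\K$-component of $X\in\A$, and $\varphi(X,Y,Z):=\langle X,[Y,Z]\rangle$.

\medskip\noindent
{\bf Proposition 2.} {\em For all $X_1,X_2,X_3\in\A$,
\begin{equation}
\cyc\Big\{\varphi(X_1,RX_2,RX_3)+\langle X_2,(\partial_{(X_1)_\K}R)X_3\rangle\Big\}
=-\frac14\,\varphi(X_1,X_2,X_3).
\label{4.3}
\end{equation}}

The left hand side is (\ref{2.3}) for $r(X,Y)=\langle X,RY\rangle$. Equivalently,
(\ref{4.3}) is the operator CDYBE, eq.~(5.5) of \cite{FGP} with $C=\frac12$, paired
with a third element of $\A$. For finite dimensional $\A$ we recover formula (4.7) of
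\cite{FGP}, including for $\K=\A$ the canonical $r$-matrix of \cite{EV,AM0,BFP}.
If $\A$ is an affine Lie algebra and $\K$ is its grade zero part, we recover
Proposition 2 of \cite{FGP}.

To prove (\ref{4.3}), we may take $X_i\in V_i$, where each $V_i$ is either $\K$ or one
fixed finite dimensional invariant subspace of $\K^\perp$. Set $\epsilon_i=1$ in the
first case and $\epsilon_i=0$ in the second. Then $R=g_i(\ad\kappa)$ on $V_i$, with
$g_i(z):=F(z)-\epsilon_i/z$. If exactly two of the $\epsilon_i$ equal $1$, all terms
of (\ref{4.3}) vanish, because $R$ and its derivatives preserve $\K$ and $\K^\perp$.
We exclude this case from now on.

Let $Z_i$ act on the trilinear forms on $V_1\times V_2\times V_3$ by applying
$N:=\ad\kappa$ to the $i$th argument. These three operators commute. Iterating
Cauchy's formula thus gives an algebra homomorphism $H\mapsto H(Z_1,Z_2,Z_3)$ on the
functions holomorphic near the product of their spectra. The invariance of $\varphi$
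says that
\begin{equation}
(Z_1+Z_2+Z_3)\,\varphi=0.
\label{4.4}
\end{equation}
The first term in (\ref{4.3}) is the form $g_2(Z_2)g_3(Z_3)\varphi$. The second term
occurs only if $\epsilon_1=1$, and then $V_2=V_3$ and $g_2=g_3=:g$. Choose a contour
that encloses the eigenvalues of $\pm N$ on $V_2$ and no pole of $g$. The derivative of
$(w-N)^{-1}$ along $X_1$ is $(w-N)^{-1}(\ad X_1)(w-N)^{-1}$, and $N$ is antisymmetric.
The second term is therefore the form
\begin{equation}
-\frac1{2\pi i}\oint g(w)\,(w+Z_2)^{-1}(w-Z_3)^{-1}\varphi\;dw .
\label{4.5}
\end{equation}
Since $g$ is odd, the residues of $g(w)/((w+z_2)(w-z_3))$ at $w=-z_2$ and $w=z_3$ add
up to $(g(z_2)+g(z_3))/(z_2+z_3)$. Hence the left hand side of (\ref{4.3}) is
$H(Z_1,Z_2,Z_3)\varphi$, where
\begin{equation}
H(z_1,z_2,z_3):=\cyc\Big\{g_2(z_2)g_3(z_3)
-\epsilon_1\,\frac{g_2(z_2)+g_3(z_3)}{z_2+z_3}\Big\}.
\label{4.6}
\end{equation}
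This function is holomorphic wherever each $z_i$ avoids the poles of $g_i$, since the
numerators that occur vanish with their denominators. At the points of the plane
$z_1+z_2+z_3=0$ with all $z_i\neq0$, substituting $z_2+z_3=-z_1$ and
$g_i+\epsilon_i/z_i=F$ gives
\begin{equation}
H=\cyc F(z_2)F(z_3)-\cyc\frac{\epsilon_2\epsilon_3}{z_2z_3}=-\frac14 .
\label{4.7}
\end{equation}
Indeed, the first sum is $-\frac14$ by the addition formula for $\coth$. The second
vanishes termwise if at most one $\epsilon_i$ is $1$, and it equals
$(z_1+z_2+z_3)/(z_1z_2z_3)=0$ if all three are $1$. By continuity $H+\frac14$ vanishes
on the plane, so it is a holomorphic multiple of $z_1+z_2+z_3$. Now (\ref{4.4}) yields
$H(Z_1,Z_2,Z_3)\varphi=-\frac14\varphi$, as required. \hfill$\square$

\section{Discussion}

Both propositions are known, and our contribution lies in the proofs.
Proposition 1 rests on equivariance, the Jacobi identity and the derivative of an
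inverse matrix, each used once. These facts also enter the proofs in \cite{FGP,EE},
and the first line of (\ref{2.6}) corresponds to their cancellation of the terms
linear in $r$. What disappears is the separate theorem about $\D$. In \cite{FGP} it is
proved by splitting $\CD_\K(\D)$ into components, multiplying the
$\M\otimes\M\otimes\M$ component by two copies of $\C$, and using (\ref{3.1}) to reach
a Jacobi sum. In \cite{EE} the tensor is paired with triples of elements through an
auxiliary $\K$-valued bracket, and its two parts are computed separately. In \cite{Xu}
one uses a symplectic submanifold of a cotangent bundle and a Schouten bracket
criterion. In (\ref{2.5}) the derivatives may point in any direction of $\L^*$. No
bracket has to be projected to $\K$ or $\M$, and the Jacobi sum appears by itself as
the cubic term.

The shift is modelled on Dirac's device of adding multiples of the constraints to an
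observable \cite{Dirac}. It is also close in spirit to the description of dynamical
$r$-matrices by Dirac structures \cite{LX}. Neither construction is needed for the proof.

The Lemma also shows what (\ref{3.1}) is for. Let $\M\subset\L$ be any subspace and
$\lambda\in\cL$ any point at which $\lambda([\ ,\ ])$ is nondegenerate on $\M$. The
choice (\ref{3.5}) still makes the $v_i$ annihilate $\M$, and (\ref{3.6}) still holds.
So $\CD_\L(r)$ equals the expression (\ref{2.3}) for $r+\D$, with the derivatives taken
along the vectors $v_i$, which are tangent to the slice $\lambda+\M^\perp$. The
invariance of $\M$ serves only to identify $v_i$ with $\xi_i\vert_\K$.

Proposition 2 of \cite{FGP} was first proved in \cite{FP}, by three case calculations
together with a fourth case, that of the canonical $r$-matrix, quoted from earlier work.
For that case, the reduction to a scalar functional equation by Cauchy's formula is
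taken from \cite{PF}, where it is carried out with Jordan decompositions and binomial
identities. Related functional equations for formal power series are studied in
\cite{Pet}, and a proof by Clifford algebras for finite dimensional $\A$ is given in
\cite{AM}. In Section 4 the commuting operators $Z_i$ replace the Jordan decompositions,
and the numbers $\epsilon_i$ let one calculation cover all the cases.

The reduction theorem has been extended to Poisson-Lie dynamical $r$-matrices
\cite{EEM,F}. We have not examined whether (\ref{2.5}) has an equally short analogue in
that setting.

\end{document}
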